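\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title{THE HERGLOTZ PRINCIPLE FOR FIELD THEORIES:\\
EXISTENCE AND REGULARITY OF MINIMIZERS}
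\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Herglotz problem for fields consists in minimizing the integral of a Lagrangian $L(x,y,\nabla y,s)$, which depends on its own action density $s$, under the constraint $\dv s=L$. We solve it for Lagrangians of quadratic growth that are uniformly convex in $(\nabla y,s)$, with no closedness assumption on the dissipation form. Minimizers exist whenever the constraint can be met. They satisfy the multicontact field equations, the dissipation form is exact along them, and they are smooth outside a closed null set. They are smooth everywhere if the base has dimension two and, in any dimension, for scalar fields whose Lagrangian does not couple $\nabla y$ to $s$. When this coupling is present, the De Giorgi--Nash theorem fails: we construct a scalar Herglotz problem in dimension four whose unique minimizer is not differentiable.
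\end{abstract}

\noindent\textbf{MSC\,2020 codes:} {\sl Primary:} 70S05, 49J45, 49N60. {\sl Secondary:} 53D10, 35J47, 49K35.

{\setcounter{tocdepth}{2}\small\tableofcontents}

\section{Introduction}

A variational principle is expected to do two things: to produce the field equations and to produce their solutions. For Hamilton's principle in several variables, the second task is the subject of Hilbert's 20th and 19th problems, and for uniformly convex Lagrangians the outcome is classical. Minimizers exist and are smooth outside a closed null set \cite{Gia,GM}. They are smooth everywhere if the base is two-dimensional (C.B. Morrey \cite{Mor}) or if the field is scalar (E. De Giorgi \cite{DG} and J. Nash \cite{Na}). Vector-valued minimizers can be singular from dimension three on \cite{MS}.

Non-conservative systems are described by the principle of G. Herglotz \cite{He}, in which the Lagrangian depends on the action. In mechanics both tasks have been completed. The equations are those of contact dynamics, and existence and regularity of minimizers are known under Tonelli-type conditions \cite{CCJWY,WWY}.

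For fields, the action becomes an $(m-1)$-form $s$ subject to $\dv s=L$. The field equations were derived in \cite{LPAF} (see also \cite{GGB}), and M. de Le\'on, J. Gaset, M.C. Mu\~noz-Lecanda, X. Rivas and N. Rom\'an-Roy found the underlying {\sl multicontact geometry} \cite{LGMRR}. Their variational formulation \cite[Section 6]{LGMRR} assumes that the dissipation form is closed. This forces $L$ to be affine in $s$, and the theory then reduces locally to Hamilton's principle with a weight. The general case was studied by J. Gaset, M. Lainz, A. Mas and X. Rivas \cite{GLMR}. They obtained the field equations from a non-holonomic principle, which is not an extremum principle. They also showed that a Lagrange multiplier yields these equations together with an additional closedness condition, and they pointed out the basic obstacle: the equation $\dv s=L$ may have many solutions or none, so that a field has no well-defined action. The formalism has been developed considerably since then \cite{BS,Pract,LIR,Ext}. However, we know of no existence or regularity theorem for minimizers with several independent variables and nonlinear dependence on the action.

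Our aim is to carry out the second task for the Herglotz principle. Theorem \ref{main} gives existence, the field equations and partial regularity for uniformly convex Lagrangians of quadratic growth, in any dimension and for any number of fields. It also gives the counterparts of the theorems of Morrey and of De Giorgi and Nash. The latter needs a hypothesis with no classical analogue, namely that the Lagrangian does not couple the velocities to the action. Theorem \ref{sing} shows that this hypothesis cannot be dropped.

The classical theory does not apply directly. The constraint is pointwise and nonlinear, the equations grow quadratically in the gradient, and the multiplier is a weight with no a priori upper or lower bound. Our starting point is that the constraint itself implies a Hardy inequality. This allows us to construct the multiplier by a minimax argument and to prove that it is nondegenerate.

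Several ingredients come from elsewhere. The link between Riccati and Hardy inequalities is familiar for Schr\"odinger operators \cite{MV}. The multiplier plays the role of the scale variable of \cite{BS,LIR}. The identity behind Lemma \ref{cacc} is analogous to the monotonicity argument of \cite{LL}, and the blow-up method is that of \cite{GM}. The singular example starts from the function used by C. Mooney in \cite{Moo}. It also uses the extension lemma of C. Mooney and O. Savin \cite{MS}, and their idea of superposing two degenerate scalar problems.

The text is arranged in this way. Section \ref{s2} reviews the multicontact equations and the analytic results that we quote. In Section \ref{s3} we set up the problem and state the theorems. Section \ref{s4} is devoted to existence and to the field equations, and Sections \ref{s5} and \ref{s6} to regularity. Section \ref{s7} contains the examples, including the singular one.

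Throughout, $\Omega\subset\R^m$ is a bounded connected Lipschitz domain with outer normal $\nu$, and $m\ge2$. The letters $C,c$ denote positive constants which may change from line to line.

\section{Preliminary concepts}\label{s2}

\subsection{Review on multicontact Lagrangian systems}

For details see \cite[Section 4]{LGMRR}. Over $\Omega$, with fields valued in $\R^n$, the Lagrangian phase bundle has coordinates $(x^\mu,y^i,v^i_\mu,s^\mu)$. We abbreviate
\[
\xi=(v,s)\,,\qquad z=(y,v,s)\,,
\]
and denote partial derivatives by subscripts. A regular Lagrangian $L(x,z)$ defines a multicontact form and its dissipation form,
\[
\Theta=-L_{v^i_\mu}\dd y^i\wedge\dd^{m-1}x_\mu+(v\cdot L_v-L)\,\dd^mx+\dd s^\mu\wedge\dd^{m-1}x_\mu\,,\qquad \sigma=-L_{s^\mu}\dd x^\mu\,.
\]
A holonomic section is a pair $\psi=(y,s)$ of maps on $\Omega$, along which $z=(y,\nabla y,s)$. The multicontact Lagrangian equations for it are
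\begin{equation}\label{HEL}
\dv s=L\,,\qquad \dv L_v=L_y+L_s\cdot L_v\,,
\end{equation}
where $(L_s\cdot L_v)_i=\sum_\mu L_{s^\mu}L_{v^i_\mu}$. The Reeb vector fields are the $\partial/\partial s^\mu$ if, and only if, $L_{vs}=0$.

\subsection{Notions on elliptic regularity}

In local arguments we fix $\Omega'\Subset\Omega$. A {\sl small ball} is a ball $B=B_r(x_0)\subset\Omega'$ with radius below some threshold. Constants do not depend on the ball, and $\Omega'$ and the threshold may be reduced finitely many times. We write $\theta B=B_{\theta r}(x_0)$ and $h_B=\fint_Bh$. We fix an exponent $p$ with $2<p<2^*$, where $2^*=2m/(m-2)$, or $2^*=\infty$ if $m=2$.

Besides Campanato's criterion and Schauder theory \cite{Gia,Giu}, we use the following results.

\begin{enumerate}[(R1)]
\item (John--Nirenberg, Trudinger; \cite[Chapter 7]{GT}.) If $\fint_B|\nabla h|^2\le Cr^{-2}$ on small balls, then $\fint_Be^{\delta|h-h_B|}\le C$ for some $\delta>0$. If $m=2$, this holds for every $\delta$.

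\item (Reverse H\"older inequalities; \cite[Chapter 6]{Giu}, \cite{IN}.) Let $h,f\ge0$, $0<p_0<p_1$ and $h\in L^{p_1}_{\rm loc}$. Suppose that, on small balls,
\[
\Big(\fint_{B/2}h^{p_1}\Big)^{1/p_1}\le C\Big(\fint_Bh^{p_0}\Big)^{1/p_0}+C\Big(\fint_Bf^{p_1}\Big)^{1/p_1}.
\]
If $f\in L^q_{\rm loc}$ for some $q>p_1$, then $h\in L^{p_1+\eps}_{\rm loc}$ for some $\eps>0$. If $f=0$, then $p_0$ can be replaced by any positive exponent.

\item (De Giorgi; \cite[Chapter 7]{Giu}.) Let $w\in H^1(B_1)$ satisfy $\int\eta^2|\nabla(w-k)_\pm|^2\le C\int|\nabla\eta|^2(w-k)_\pm^2$ for all $k\in\R$ and $\eta\in C_c^\infty(B_1)$. Then $\operatorname{osc}_{B_\rho}w\le C'\rho^\alpha\|w\|_{L^2}$ for $\rho\le\frac12$, where $C'$ and $\alpha>0$ depend only on $C$ and $m$.

\item (Fabes--Kenig--Serapioni \cite{FKS}.) Let $\lambda>0$ satisfy $\fint_B\lambda\le C\inf_B\lambda$ on small balls. Let $H^1_0(B,\lambda)$ be the closure of $C_c^\infty(B)$ in the Sobolev norm with weight $\lambda$. Its elements satisfy $\int_B\lambda\chi^2\le Cr^2\int_B\lambda|\nabla\chi|^2$. If $Q$ is a bounded, symmetric, uniformly positive measurable matrix, then finite-energy solutions of $\dv(\lambda Q\nabla w)=0$ in $B$ satisfy, for some $\alpha>0$,
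\[
(\theta r)^2\,\frac{\int_{\theta B}\lambda|\nabla w|^2}{\int_{\theta B}\lambda}\le C\theta^{2\alpha}\,r^2\,\frac{\int_B\lambda|\nabla w|^2}{\int_B\lambda}\,,\qquad 0<\theta<1\,.
\]
This is their H\"older estimate combined with the Caccioppoli and Poincar\'e inequalities. It is proved for $A_2$ weights on $\R^m$, and our weight extends to one from a small cube by reflections.

\item (Morrey \cite[Lemma 5.4.1]{Mor}.) If $h\ge0$ and $\int_Bh\le Cr^{m-2+\gamma}$ on small balls, with $0<\gamma<1$, then $\int_Bh\chi^2\le Cr^\gamma\int_B|\nabla\chi|^2$ for every $\chi\in H^1_0(B)$.

\item (\cite{DG,Mor,Na}.) Let $\ba_0$ be a smooth, Lipschitz, strongly monotone map, and let $W\in H^1(B)$ solve $\dv\ba_0(\nabla W)=0$. If $W$ is scalar or $m=2$, there is $\beta>0$ such that, for $0<\theta<1$,
\[
\fint_{\theta B}|\nabla W|^2\le C\fint_B|\nabla W|^2\,,\qquad
\fint_{\theta B}|\nabla W-(\nabla W)_{\theta B}|^2\le C\theta^{2\beta}\fint_B|\nabla W-(\nabla W)_B|^2 .
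\]
The constants depend only on the dimensions and on the Lipschitz and monotonicity constants.
\end{enumerate}

\section{The Herglotz problem for fields}\label{s3}

\subsection{Motivational guidelines}

If $\dv s=L$, then $\int_\Omega L$ is the flux of $s$ through $\partial\Omega$, so variations with compact support leave the action unchanged. In mechanics, $s$ is prescribed at the initial time and minimized at the final time. Likewise, here $s$ must be free on a part of the boundary.

We therefore fix a nonempty relatively open set $\Gamma\subset\partial\Omega$, possibly the whole boundary. We also fix a Lipschitz map $y_0\colon\overline\Omega\to\R^n$ and a function $g\in L^\infty(\partial\Omega)$ vanishing on $\Gamma$. The problem is
\[
\text{minimize }\int_\Gamma s\cdot\nu\quad\text{subject to}\quad \dv s=L\,,\quad y=y_0\ \text{on }\partial\Omega\,,\quad s\cdot\nu=g\ \text{on }\partial\Omega\setminus\Gamma\,.
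\]
No action is assigned to $y$ alone: the choice of $s$ is part of the minimization.

To state this weakly, let $\X=(y_0+H^1_0(\Omega;\R^n))\times L^2(\Omega;\R^m)$. Let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the Lipschitz functions vanishing on $\Gamma$. All our Lagrangians satisfy $|L|\le C(1+|z|^2)$, so for $\psi\in\X$ and $\zeta\in H^1\cap L^\infty$ we can set
\[
T_\psi(\zeta)=\int_\Omega\big(\zeta L(x,z)+s\cdot\nabla\zeta\big)-\int_{\partial\Omega}\zeta g\,.
\]
The functional $T_\psi$ is continuous along uniformly bounded sequences converging weakly in $H^1$.

\begin{definition}
A section $\psi\in\X$ is \textbf{admissible} if $T_\psi(\zeta)=0$ for every Lipschitz $\zeta$ vanishing on $\Gamma$. Its \textbf{action} is $\A(\psi)=T_\psi(1)=\int_\Omega L-\int_{\partial\Omega}g$. A \textbf{minimizer} is an admissible section of least action. The \textbf{relaxed action} of any $\psi\in\X$ is
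\[
\A^*(\psi)=\sup_{\lambda\in\K}T_\psi(\lambda)\,,\qquad \K=\{\lambda\in{\rm Lip}(\overline\Omega)\mid\lambda>0\,,\ \lambda|_\Gamma=1\}\,.
\]
\end{definition}

If $\psi$ is admissible, then $T_\psi$ vanishes on $H^1_\Gamma\cap L^\infty$, and so $\A^*(\psi)=\A(\psi)$. The next result explains why closedness has to be assumed for affine Lagrangians.

\begin{proposition}
Let $L=L_0(x,y,v)+\gamma(x)\cdot s$, with $\gamma$ smooth on $\overline\Omega$. If admissible sections exist and their action is bounded below, then $\gamma$ is a gradient.
\end{proposition}
\begin{proof}
Consider the operator $\zeta\mapsto\nabla\zeta+\zeta\gamma$ from $H^1_\Gamma$ to $L^2$. Its range is closed, since it is a compact perturbation of the gradient. Let $h$ be orthogonal to the range and let $(y,s)$ be admissible. Then $(y,s+th)$ is admissible for all $t$, and its action has slope $\int\gamma\cdot h$, which must vanish. Hence $-\gamma=\nabla\zeta+\zeta\gamma$ for some $\zeta\in H^1_\Gamma$. The function $\lambda=1+\zeta\not\equiv0$ solves $\nabla\lambda=-\lambda\gamma$, so it has no zeros, and $\gamma=-\nabla\log|\lambda|$.
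\end{proof}

As we will see, convexity in $s$ removes this obstruction, because the minimizer itself makes the dissipation form exact.

\subsection{Elliptic Lagrangians and extremals}

\begin{definition}
A smooth Lagrangian on $\overline\Omega\times\R^n\times\R^{nm}\times\R^m$ is \textbf{elliptic} if, for some $a,b>0$,
\[
L_{\xi\xi}\ge a\,{\rm Id}\,,\qquad L\ge a|\xi|^2-b\,,\qquad |L_{zz}|\le b\,,\qquad |L_{xz}|\le b(1+|z|)\,.
\]
It is \textbf{separated} if $L_{\xi\xi}$ is block diagonal with respect to $\xi=(v^1,\dots,v^n,s)$.
\end{definition}

For scalar fields, separated means $L_{vs}=0$. From now on $L$ is elliptic. Then $|L|\le C(1+|z|^2)$ and $|L_z|\le C(1+|z|)$, and the Weierstrass function satisfies
\begin{equation}\label{W}
D(z'|z):=L(x,z')-L(x,z)-L_z(x,z)\cdot(z'-z)\ \ge\ \tfrac a4|\xi'-\xi|^2-C|y'-y|^2 .
\end{equation}

\begin{definition}
A pair $(y,s)\in H^1\times L^2$ is an \textbf{extremal} if it solves \eqref{HEL} in the sense of distributions and there is $\varphi\in H^1(\Omega)$, called a \textbf{potential}, with
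\[
\nabla\varphi=-L_s\,,\qquad e^\varphi(1+|z|^2)\in L^1(\Omega)\,.
\]
\end{definition}

The first condition reads $\psi^*\sigma=\dd\varphi$. We always write
\[
\lambda=e^\varphi\,,\qquad u=e^{\varphi/2}\,,
\]
so that $|\nabla u|\le Cu(1+|z|)$ and $u\in H^1$.

\begin{remark}\label{conf}
Let $\lambda_0>0$ be smooth on $\overline\Omega$, and put $s'=\lambda_0s$. The Lagrangian
\[
L'(x,y,v,s')=\lambda_0L(x,y,v,s'/\lambda_0)+s'\cdot\nabla\log\lambda_0
\]
is elliptic. Extremals of $L$ with potential $\varphi$ correspond to extremals of $L'$ with potential $\varphi-\log\lambda_0$. Through this {\sl conformal change}, our results also cover the minimization of a weighted flux $\int_\Gamma\lambda_0\,s\cdot\nu$.
\end{remark}

\subsection{Statement of the results}

\begin{theorem}\label{main}
Let $L$ be an elliptic Lagrangian, and suppose that $\A^*$ is finite at some section.
\begin{enumerate}[\rm(1)]
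\item There exists a minimizer.
\item Every minimizer is an extremal with a potential $\varphi\in H^1_\Gamma$.
\item If $L$ is convex in $z$, the minimizer is unique, and it is the only admissible extremal with a potential in $H^1_\Gamma$.
\item Every extremal is smooth on an open subset of $\Omega$ of full measure.
\item If $m=2$, or if $L$ is separated, every extremal is smooth on the whole of $\Omega$.
\end{enumerate}
In {\rm(4)} and {\rm(5)}, the extremal is analytic if $L$ is.
\end{theorem}

The finiteness hypothesis holds if there is an admissible section, so it is also necessary for (1). Section \ref{bdry} gives a condition under which it holds for all boundary values $y_0$.

\begin{theorem}\label{sing}
Let $m=4$ and $n=1$. There are a ball $\Omega$, an elliptic Lagrangian $L(x,v,s)$ and smooth boundary values, with $\Gamma=\partial\Omega$, whose unique minimizer has the field
\[
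y=\frac{x_1^2+x_2^2-x_3^2-x_4^2}{|x|}\,.
\]
In particular, $y$ is not differentiable at the origin.
\end{theorem}

\section{Existence of minimizers and field equations}\label{s4}

\subsection{A Hardy inequality}

\begin{lemma}\label{hardy}
If $\A^*(\psi)<\infty$, then $y\in L^q(\Omega)$ for every $q<\infty$, and
\[
\int_\Omega\zeta^2|z|^2\le C\big(1+\|\zeta\|_{H^1}^2\big)\qquad\text{for every }\zeta\in1+H^1_\Gamma\,.
\]
\end{lemma}
\begin{proof}
Let $\zeta$ be Lipschitz and equal to $1$ on $\Gamma$. Using $(\zeta^2+\eps)/(1+\eps)\in\K$ and letting $\eps\to0$, we get $T_\psi(\zeta^2)\le\A^*(\psi)$. Thus
\[
a\int\zeta^2|\xi|^2\le\A^*(\psi)+b\int\zeta^2+2\int|\zeta|\,|\nabla\zeta|\,|s|+\int_{\partial\Omega}\zeta^2g\,.
\]
The inequalities of Young and of the trace give $\int\zeta^2|\xi|^2\le C(1+\|\zeta\|_{H^1}^2)$. This extends to $1+H^1_\Gamma$ by Fatou's lemma.

Take $\zeta=\exp(\delta\min\{|y-y_0|,k\})$. By the last estimate and Poincar\'e's inequality,
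\[
\int|\nabla\zeta|^2\le2\delta^2\int\zeta^2\big(|\nabla y|^2+|\nabla y_0|^2\big)\le C\delta^2\Big(1+\int|\nabla\zeta|^2\Big).
\]
For $\delta$ small, $\zeta$ is bounded in $H^1$ independently of $k$. Hence $e^{\delta|y-y_0|}\in L^2$, and $y\in L^q$ for all $q$. Finally, $\int\zeta^2|y|^2\le C\|\zeta\|_{L^p}^2$ by H\"older's inequality.
\end{proof}

\subsection{Construction of the multiplier}

\begin{theorem}\label{mult}
If $\A^*$ is finite at some section, it attains its infimum on $\X$. Every section at which the infimum is attained is admissible, and is an extremal with a potential in $H^1_\Gamma$.
\end{theorem}

Since $\A^*=\A$ on admissible sections, the two functionals then have the same minimizers. So this theorem proves items (1) and (2) of Theorem \ref{main}.

\begin{proof}
Choose $K$ such that $L+K|y|^2$ is uniformly convex in $z$. By Rellich's theorem, $\psi\mapsto T_\psi(\lambda)$ is weakly sequentially lower semicontinuous for each $\lambda\in\K$, and hence so is $\A^*$. Moreover,
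\begin{equation}\label{coer}
\A^*(\psi)\ge T_\psi(1)\ge a\int|\xi|^2-C\,.
\end{equation}
Therefore the infimum $A$ is attained. Let $\psi=(y,s)$ be any section attaining it.

\smallskip\noindent{\sl Step 1: saddle points.}
Let $\widetilde L(x,z')=L(x,z')+K|y'-y(x)|^2$, and let $\widetilde T$ be the corresponding functional. Then $\widetilde T_{\psi'}\ge T_{\psi'}$ on $\K$, with equality for $\psi'=\psi$. The sets
\[
\K_N=\{\lambda\in\K\mid 1/N\le\lambda\le N\,,\ |\nabla\lambda|\le N\}
\]
are convex, closed and bounded in $H^1$, and their union is $\K$. On $\X\times\K_N$, the function $\widetilde T_{\psi'}(\lambda)$ is continuous, convex and coercive in $\psi'$, and continuous and affine in $\lambda$. By the minimax theorem \cite[Chapter VI, \S2]{ET}, there is $(\psi_N,\lambda_N)$ such that
\begin{equation}\label{saddle}
\widetilde T_{\psi_N}(\lambda)\le A_N:=\widetilde T_{\psi_N}(\lambda_N)\le\widetilde T_{\psi'}(\lambda_N)\qquad\text{for all }\lambda\in\K_N\,,\ \psi'\in\X\,.
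\end{equation}
Put $\varphi_N=\log\lambda_N$ and $u_N=\sqrt{\lambda_N}$. The second inequality gives the Euler--Lagrange equations
\begin{equation}\label{ELN}
\nabla\varphi_N=-L_s(x,z_N)\,,\qquad \int\lambda_N\big(L_v(x,z_N)\cdot\nabla\chi+\widetilde L_y(x,z_N)\cdot\chi\big)=0\quad\text{for }\chi\in H^1_0\,.
\end{equation}

Taking $\psi'=\psi$ in \eqref{saddle} shows that $A_N\le T_\psi(\lambda_N)\le A$. Taking $\lambda=1$ and using \eqref{coer}, we see that $A_N\ge-C$ and that $\psi_N$ is bounded in $\X$. By \eqref{ELN}, $\varphi_N$ is then bounded in $H^1_\Gamma$.

Let $\psi_\infty$ be a weak limit of $\psi_N$ along a subsequence realizing $\liminf A_N$. Then $T_{\psi_\infty}(\lambda)\le\liminf A_N$ for every $\lambda\in\K$. Hence $A\le\A^*(\psi_\infty)\le\liminf A_N$, and so $A_N\to A$. Since $\psi_N$ minimizes $\psi'\mapsto\widetilde T_{\psi'}(\lambda_N)$ and $\widetilde L$ is uniformly convex, we obtain
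\begin{equation}\label{conv}
T_\psi(\lambda_N)\to A\,,\qquad c\int\lambda_N|z_N-z|^2\le T_\psi(\lambda_N)-A_N\to0\,.
\end{equation}

\smallskip\noindent{\sl Step 2: $u_N$ is bounded in $H^1$.}
Take $\psi'=(y_0,-\delta\nabla\varphi_N)$ in \eqref{saddle}. This gives
\[
-C\le\int\lambda_N\Big(C(1+|y|^2)+(C\delta^2-\delta)|\nabla\varphi_N|^2\Big)+C\int_{\partial\Omega}\lambda_N\,.
\]
Fix $\delta$ small. As $y\in L^q$ for every $q$, we get
\[
\int|\nabla u_N|^2\le C\big(1+\|u_N\|_{L^p(\Omega)}^2+\|u_N\|_{L^2(\partial\Omega)}^2\big)\,.
\]
Suppose that $\|u_N\|_{H^1}\to\infty$ along a subsequence. Since $\varphi_N$ is bounded in $L^2$, the functions $u_N/\|u_N\|_{H^1}$ tend to zero in measure, hence weakly in $H^1$. By compactness they tend to zero in $L^p(\Omega)$ and in $L^2(\partial\Omega)$. The last inequality then makes them tend to zero in $H^1$, which is absurd.

Along a subsequence, $\varphi_N\to\varphi\in H^1_\Gamma$ weakly and almost everywhere, and $u=e^{\varphi/2}\in1+H^1_\Gamma$. By Lemma \ref{hardy}, $\lambda(1+|z|^2)\in L^1$. Since $\lambda_N\to\lambda>0$ almost everywhere, \eqref{conv} allows us to assume that $z_N\to z$ almost everywhere. Then \eqref{ELN} gives $\nabla\varphi=-L_s(x,z)$.

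\smallskip\noindent{\sl Step 3: the equation for $y$.}
For $\eps>0$, put $\kappa_N=\lambda_N/(\eps+\lambda_N)$ and $\kappa=\lambda/(\eps+\lambda)$. Since $\kappa_N\le\min\{1,\lambda_N/\eps\}$, \eqref{conv} implies that $\sqrt{\kappa_N}\,z_N\to\sqrt\kappa\,z$ in $L^2$. Testing \eqref{ELN} with $\chi/(\eps+\lambda_N)$, where $\chi\in C_c^\infty$, we find
\[
\int\kappa_N\big(L_v\cdot\nabla\chi+\widetilde L_y\cdot\chi\big)+\kappa_N^2\,(L_s\cdot L_v)\cdot\chi=0\,,
\]
with all derivatives evaluated at $z_N$. The integrands converge almost everywhere. They are dominated by $C\kappa_N(1+|y|^2+|z_N|^2)$, which converges in $L^1$. Also $\widetilde L_y(x,z)=L_y(x,z)$. Letting $N\to\infty$ and then $\eps\to0$, we obtain the second equation in \eqref{HEL}.

\smallskip\noindent{\sl Step 4: the constraint.}
Let $\zeta$ be Lipschitz, with $|\zeta|\le1$ and $\zeta|_\Gamma=0$. As $\eps\kappa_N<\lambda_N$, both functions $\lambda_N\pm\eps\kappa_N\zeta$ belong to $\K$. Therefore
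\[
\eps\,|T_\psi(\kappa_N\zeta)|\le A-T_\psi(\lambda_N)\to0\,.
\]
Now $\nabla\kappa_N=\kappa_N(1-\kappa_N)\nabla\varphi_N$, so $\kappa_N\to\kappa$ weakly in $H^1$, and $T_\psi(\kappa\zeta)=0$. As $\eps\to0$, $\kappa\to1$ in $H^1$ by dominated convergence. Hence $T_\psi(\zeta)=0$, and $\psi$ is admissible.
\end{proof}

\subsection{Sufficiency of the field equations}

First we justify the use of $\lambda$ in test functions.

\begin{lemma}\label{test}
Let $(y,s)$ be an extremal.
\begin{enumerate}[\rm(a)]
\item If $\chi\in H^1_0(\Omega;\R^n)$ and $\lambda(|\chi|^2+|\nabla\chi|^2)\in L^1$, then $\int\lambda(L_v\cdot\nabla\chi+L_y\cdot\chi)=0$.
\item If $\zeta=\eta F(\lambda)$, with $\eta\in C_c^\infty(\Omega)$ and $F$ Lipschitz on $[0,\infty)$, then $\int(\zeta L+s\cdot\nabla\zeta)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Equations \eqref{HEL} can be tested with functions in $H^1_0\cap L^\infty$. Let $\lambda_k=\min\{\lambda,k\}$. For bounded $\chi$, testing with $\lambda_k\chi$ gives
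\[
\int\lambda_k(L_v\cdot\nabla\chi+L_y\cdot\chi)+\int_{\{\lambda\ge k\}}k\,(L_s\cdot L_v)\cdot\chi=0\,.
\]
The last term tends to zero because $\lambda(1+|z|^2)\in L^1$. This proves (a) for bounded $\chi$, and the general case follows by truncating $\chi$. For (b), test with $\eta F(\lambda_k)$ and use dominated convergence.
\end{proof}

\begin{proposition}\label{weier}
Let $\psi$ be an admissible extremal with a potential in $H^1_\Gamma$. For every admissible $\psi'$,
\[
\A(\psi')-\A(\psi)=\int_\Omega\lambda\,D(z'|z)\,.
\]
\end{proposition}
\begin{proof}
We have $u\in1+H^1_\Gamma$, so Lemma \ref{hardy} applied to $\psi'$ gives $\lambda|z'|^2\in L^1$. Letting $k\to\infty$ in $\A(\psi')=T_{\psi'}(\lambda_k)$, we get
\[
\A(\psi')=\int_\Omega\lambda\big(L(x,z')-L_s(x,z)\cdot s'\big)-\int_{\partial\Omega}\lambda g\,.
\]
Subtract the same formula for $\psi'=\psi$, and apply Lemma \ref{test}(a) with $\chi=y'-y$.
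\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
If $L$ is convex in $z$, then $D\ge0$, so every $\psi$ as in Proposition \ref{weier} is a minimizer. If $\psi'$ is another minimizer, then $D(z'|z)=0$, and \eqref{W} gives $|\xi'-\xi|\le C|y'-y|$. Hence the functions $\log(1+|y'-y|^2/\eps)\in H^1_0$ have gradients bounded independently of $\eps$. Letting $\eps\to0$ in Poincar\'e's inequality forces $y'=y$, and then $s'=s$.
\end{proof}

\begin{corollary}
Let $\psi$ be a smooth solution of \eqref{HEL} such that $\psi^*\sigma$ is closed. On every sufficiently small ball $B$ around a given point, $\psi$ is, after a conformal change, the unique minimizer for its boundary values with $\Gamma=\partial B$.
\end{corollary}
\begin{proof}
Write $\psi^*\sigma=\dd\varphi$ near the point, and apply Remark \ref{conf} with $\lambda_0=e^\varphi$. The new potential is zero. By Proposition \ref{weier}, \eqref{W} and Poincar\'e's inequality, $\A(\psi')-\A(\psi)\ge(c-Cr^2)\int_B|\xi'-\xi|^2$.
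\end{proof}

\section{Partial regularity}\label{s5}

In this section and the next, $(y,s)$ is an extremal and $U=(y,\varphi)$. We are free to add a constant to $\varphi$.

\subsection{Local estimates}

Testing $\dv s=L$ with the square of a cut-off function gives $\fint_B|\xi|^2\le Cr^{-2}$ on small balls. By (R1), and by summing over dyadic scales, for every $q<\infty$ we have
\begin{equation}\label{bmoy}
\fint_B|y-y_B|^q\le C_q\,,\qquad \Big(\fint_B|y|^q\Big)^{1/q}\le C_q|\log r|\,.
\end{equation}
Hence $\fint_B|\nabla\varphi|^2\le Cr^{-2}$ as well. So, for some $\delta>0$,
\begin{equation}\label{bmophi}
\fint_Be^{\delta|\varphi-\varphi_B|}\le C\,,\qquad |\varphi_{\theta B}-\varphi_B|\le C_\theta\,.
\end{equation}

\begin{lemma}\label{cacc}
Let $\bar y$ and $\bar\varphi$ be affine, with $\bar\varphi(x_0)=0$, and let $\bar s\in\R^m$. Put $\bar z=(\bar y,\bar\xi)=(\bar y,\nabla\bar y,\bar s)$, $\bar u=e^{\bar\varphi/2}$ and $R=L_s(x,\bar z)+\nabla\bar\varphi$. If $|\bar z|+|\nabla\bar\varphi|\le M$ on $B$, with $1\le M\le1/r$, then
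\[
\fint_{B/2}(1+\lambda)|\xi-\bar\xi|^2\le\frac C{r^2}\fint_B\Big((1+\lambda)|y-\bar y|^2+(u-\bar u)^2\Big)+C\fint_B\big(r^2M^4+|R|^2\big)\,,
\]
where $C$ depends only on $L$.
\end{lemma}
\begin{proof}
Let $\bar\lambda=\bar u^2\in[e^{-1},e]$. A bar over $L$ denotes evaluation at $\bar z$. Pointwise,
\[
\lambda D(\bar z|z)+\bar\lambda D(z|\bar z)=(\lambda-\bar\lambda)(\bar L-L)+(\lambda L_z-\bar\lambda\bar L_z)\cdot(z-\bar z)\,,
\]
and $\lambda L_s-\bar\lambda\bar L_s=-\nabla(\lambda-\bar\lambda)-\bar\lambda R$. Let $\eta$ be a cut-off function between $B/2$ and $B$. Apply Lemma \ref{test} with $\chi=\eta^2(y-\bar y)$ and $\zeta=\eta^2(\lambda-\bar\lambda)$. Writing $R'=\bar\lambda\bar L_y-\dv(\bar\lambda\bar L_v)$, we obtain
\begin{align*}
\int\eta^2\big(\lambda D(\bar z|z)+\bar\lambda D(z|\bar z)\big)
={}&\int2\eta\nabla\eta\cdot\Big((\lambda-\bar\lambda)(s-\bar s)-(y-\bar y)\cdot(\lambda L_v-\bar\lambda\bar L_v)\Big)\\
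&+\int\eta^2\Big((\lambda-\bar\lambda)\bar L-R'\cdot(y-\bar y)-\bar\lambda R\cdot(s-\bar s)\Big).
\end{align*}
Bound the left-hand side from below by \eqref{W}. On the right-hand side use
\begin{gather*}
|\bar L|+|R'|\le CM^2\,,\qquad |\lambda L_v-\bar\lambda\bar L_v|\le C\lambda|z-\bar z|+CM|\lambda-\bar\lambda|\,,\\
|\lambda-\bar\lambda|\le C|u-\bar u|\sqrt{1+\lambda}\,,\qquad 1+\lambda\le C\big(1+(u-\bar u)^2\big)\,.
\end{gather*}
In particular, $M^2|\lambda-\bar\lambda|\le Cr^{-2}(u-\bar u)^2+Cr^2M^4$, because $Mr\le1$. The result follows from Young's inequality, absorbing the terms in $\xi-\bar\xi$.
\end{proof}

Next we write the equations as a system for $U$. For $P=(v,w)$, let $S(x,y,P)$ be the unique solution $s$ of $L_s(x,y,v,s)=-w$. Put $\ba(x,y,P)=(L_v,-S)$, with $L_v$ evaluated at $s=S$. At fixed $(x,y)$,
\[
(\ba(P)-\ba(P'))\cdot(P-P')=(L_\xi(\xi)-L_\xi(\xi'))\cdot(\xi-\xi')\ge c|P-P'|^2\,.
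\]
Moreover, $|\ba_P|+|\ba_y|\le C$ and $|\ba_x|\le C(1+|y|+|P|)$. An extremal satisfies $s=S(x,y,\nabla U)$ and
\begin{equation}\label{sys}
\dv\ba(x,y,\nabla U)=\bb:=(L_y+L_s\cdot L_v\,,\,-L)\,,\qquad |\bb|\le C\big(1+|y|^2+|\nabla U|^2\big)\,.
\end{equation}
This is a strongly elliptic system whose coefficients are smooth functions of $(x,y,\nabla U)$. Wherever $\nabla U$ is H\"older continuous, $U$ and $s$ are therefore smooth, and they are analytic if $L$ is \cite[Chapter 6]{Mor}. So it is enough to prove H\"older continuity of $\nabla U$.

\subsection{Decay of the excess}

For an affine map $\bar U=(\bar y,\bar\varphi)$, put $|\bar U|_{x_0}=|\bar y(x_0)|+|\nabla\bar U|$ and
\[
E(B,\bar U)=r^{1/2}+\frac1r\Big(\fint_B|y-\bar y|^p+|u/\bar u-1|^p\Big)^{1/p}.
\]

\begin{lemma}\label{decay}
For every $M$ there are $\theta,\eps,C_1>0$ such that, if $|\bar U|_{x_0}\le M$ and $E:=E(B,\bar U)\le\eps$, then:
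\begin{enumerate}[\rm(i)]
\item $\fint_{B/2}(1+u^2/\bar u^2)\,|\nabla U-\nabla\bar U|^2\le C_1E^2$;
\item there is an affine $\bar U'$ with $|\bar U'-\bar U|_{x_0}\le C_1E$ and $E(\theta B,\bar U')\le E/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Here constants depend on $M$. Subtracting the same constant from $\varphi$ and $\bar\varphi$, we assume that $\bar\varphi(x_0)=0$.

(i) Apply Lemma \ref{cacc} with $\bar s=S(x_0,\bar y(x_0),\nabla\bar U)$, for which $|R|\le Cr$. By \eqref{bmoy}, $\fint_B|y-\bar y|^q\le C_q$ for every $q$. So H\"older's inequality gives
\[
\fint_B(1+\lambda)|y-\bar y|^2\le C\fint_B|y-\bar y|^2+C\Big(\fint_B|u-\bar u|^p\Big)^{2/p}\le Cr^2E^2 .
\]
Thus $\fint_{B/2}(1+\lambda)|\xi-\bar\xi|^2\le CE^2$. Since $|\nabla\varphi-\nabla\bar\varphi|\le C(|z-\bar z|+r)$, (i) follows.

(ii) The constants $\theta$ and $C_1$ will be chosen below, in terms of $M$ only. Suppose that the claim fails for balls $B_{r_j}(x_j)$ and maps $\bar U_j$ with $E_j\to0$. Note that $r_j\le E_j^2$. On $B_{1/2}$ define
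\[
W_j(x)=\frac{\big(y-\bar y_j,\ 2(u/\bar u_j-1)\big)(x_j+r_jx)}{r_jE_j}\,,\qquad Z_j(x)=\frac{(\nabla U-\nabla\bar U_j)(x_j+r_jx)}{E_j}\,.
\]
By (i), $W_j$ is bounded in $H^1$ and $Z_j$ is bounded in $L^2$. Along a subsequence, $W_j\to W$ weakly in $H^1$ and strongly in $L^p$. Since $|\nabla W_j-Z_j|\le|u/\bar u_j-1|\,|Z_j|\to0$ in $L^1$, we have $Z_j\rightharpoonup\nabla W$.

Rescale \eqref{sys} and test it with $\chi\in C_c^\infty(B_{1/2})$. The right-hand side is $O(r_j)$. Replacing $(x,y)$ in $\ba$ by $(x_j,\bar y_j(x_j))$ also costs $O(r_j)$. Dividing by $E_j$, we find
\[
\int\mathbf A_jZ_j\cdot\nabla\chi\to0\,,\qquad \mathbf A_j=\int_0^1\ba_P\big(x_j,\bar y_j(x_j),\nabla\bar U_j+tE_jZ_j\big)\,\dd t\,.
\]
The $\mathbf A_j$ are bounded and, along a subsequence, they converge in measure to a constant matrix $\mathbf A$ with $\mathbf A\ge c$. Hence $\dv(\mathbf A\nabla W)=0$, and $\|W\|_{C^2(B_{1/4})}\le C$.

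Let $\ell$ be the Taylor polynomial of degree one of $W$ at $0$, and put $\bar U_j'=\bar U_j+r_jE_j\,\ell\big((x-x_j)/r_j\big)$. Then $|\bar U'_j-\bar U_j|_{x_j}\le CE_j$. After rescaling,
\[
\frac{\big(y-\bar y_j',\ 2(u/\bar u_j'-1)\big)}{r_jE_j}\to W-\ell\quad\text{in }L^p .
\]
Thus $\limsup E(B_{\theta r_j}(x_j),\bar U_j')/E_j\le\theta^{1/2}+C\theta$. With $C_1\ge C$ and $\theta$ small, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Since $y,u\in H^1$ and $p<2^*$, both functions are differentiable in the $L^p$ sense at almost every point \cite[Section 6.1]{EG}. Let $x_0$ be such a point, with $u(x_0)>0$. Choose $\bar U$ so that $\bar y$ and $\bar u$ have the same first-order expansions as $y$ and $u$ at $x_0$. Then $E(B_r(x_0),\bar U)\to0$ as $r\to0$.

Put $M=|\bar U|_{x_0}+2$, and fix $r$ such that $E<\min\{\eps,1/(2C_1)\}$. The same inequality, together with $|\bar U|_x\le M-1$, holds for all centres $x$ near $x_0$. At each of them Lemma \ref{decay} can be iterated, because the increments of $|\bar U|_x$ add up to at most $2C_1E<1$. By (i), the mean square oscillation of $\nabla U$ on $B_{\theta^kr/2}(x)$ is at most $C4^{-k}$. By Campanato's criterion, $\nabla U$ is H\"older continuous near $x_0$.
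\end{proof}

\section{Everywhere regularity}\label{s6}

We first show that, in both cases of Theorem \ref{main}(5), there is $\gamma\in(0,1)$ such that
\begin{equation}\label{morrey}
\int_B|z|^2\le Cr^{m-2+\gamma}\qquad\text{on small balls.}
\end{equation}
Normalize $\varphi_B=0$. Apply Lemma \ref{cacc} with $\bar z=(y_B,0,0)$, $\bar\varphi=0$ and $M=1+|y_B|$, which is allowed by \eqref{bmoy}. This gives
\begin{equation}\label{crude}
\fint_{B/2}(1+\lambda)|\xi|^2\le\frac C{r^2}\fint_B\Big((1+\lambda)|y-y_B|^2+(u-1)^2\Big)+C\big(1+|y_B|^2\big)\,.
\end{equation}

\subsection{The two-dimensional case}

\begin{proposition}
If $m=2$, then \eqref{morrey} holds.
\end{proposition}
\begin{proof}
By (R1), $\fint_B\lambda^2\le C$. Also $(u-1)^2\le(1+\lambda)\varphi^2$. By the Cauchy--Schwarz and Sobolev--Poincar\'e inequalities, the integral on the right of \eqref{crude} is at most
\[
C\Big(\fint_B|U-U_B|^4\Big)^{1/2}\le Cr^2\Big(\fint_B|\nabla U|^{4/3}\Big)^{3/2}.
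\]
So $h=1+|z|$ satisfies the hypothesis of (R2) with $p_0=4/3$, $p_1=2$ and $f=1+|y|$. Hence $z\in L^{2+\eps}_{\rm loc}$, which implies \eqref{morrey}.
\end{proof}

\subsection{The separated case}

\begin{lemma}\label{A1}
If $L$ is separated, then on small balls
\[
\Big(\fint_Bu^p\Big)^{2/p}+r^2\fint_B\lambda(1+|z|^2)\le Ce^{\varphi_B}\,,\qquad \inf_B\lambda\ge c\,e^{\varphi_B}\,.
\]
\end{lemma}
\begin{proof}
If $\varphi_B=0$, then $\fint_Bu\ge1$ by Jensen's inequality. So \eqref{crude}, \eqref{bmoy} and H\"older's inequality give
\begin{equation}\label{rh}
r^2\fint_{B/2}\lambda(1+|z|^2)\le C\Big(\fint_Bu^p\Big)^{2/p}.
\end{equation}
This inequality does not depend on the normalization. Fix $p_1\in(p,2^*)$. Since $|\nabla u|\le Cu(1+|z|)$, Sobolev's inequality yields $(\fint_{B/2}u^{p_1})^{1/p_1}\le C(\fint_Bu^p)^{1/p}$. By (R2) we may replace $p$ on the right by the exponent $\delta$ of \eqref{bmophi}, and then the right-hand side is at most $Ce^{\varphi_B/2}$. Applying this and \eqref{rh} to larger concentric balls, and using \eqref{bmophi}, we get the first estimate.

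For the second one, note that $L_s$ does not depend on $v$. Thus $s=-Q(\nabla\varphi+h)$, where
\[
Q=\Big(\int_0^1L_{ss}(x,y,ts)\,\dd t\Big)^{-1},\qquad h=L_s(x,y,0)\,.
\]
The matrix $Q$ is bounded and uniformly positive, and $h\in L^q_{\rm loc}$ for every $q$. From $\dv s=L\ge-b$ we get
\[
\dv\big(Q\nabla(\varphi_B-\varphi)\big)\ge-b+\dv(Qh)\,.
\]
By local boundedness of subsolutions \cite[Theorem 8.17]{GT} and \eqref{bmophi},
\[
\sup_B(\varphi_B-\varphi)\le C\Big(\fint_{2B}|\varphi-\varphi_B|^2\Big)^{1/2}+C\le C\,.\qedhere
\]
\end{proof}

\begin{proposition}
If $L$ is separated, then \eqref{morrey} holds.
\end{proposition}
\begin{proof}
For a function $h$, put $e_h(B)=r^2e^{-\varphi_B}\fint_B\lambda|\nabla h|^2$. By \eqref{bmophi}, $e_h(\theta B)\le C_\theta\,e_h(B)$. By Lemma \ref{A1}, $e_y$ and $e_\varphi$ are bounded, (R4) applies to $\lambda$, and $\fint_B\lambda$ is comparable to $e^{\varphi_B}$.

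\smallskip\noindent{\sl Step 1: decay for $y$.}
Fix a component $y^i$. Since $L_{v^i}$ depends only on $(x,y,v^i)$, we can write $L_{v^i}=Q\nabla y^i+h$. Here $Q$ is symmetric, bounded and uniformly positive, and $|h|\le C(1+|y|)$. Let $w\in y^i+H^1_0(B,\lambda)$ solve $\dv(\lambda Q\nabla w)=0$. Test this equation and Lemma \ref{test}(a) with $y^i-w$. Using the Poincar\'e inequality in (R4), we obtain
\[
\int_B\lambda|\nabla(y^i-w)|^2\le C\int_B\lambda\big(1+|y|^2+r^2|z|^2\big)\,.
\]
By Lemma \ref{A1} and \eqref{bmoy}, $e_{y^i-w}(B)\le Cr^2|\log r|^2\le Cr$. Then (R4) gives
\[
e_{y^i}(\theta B)\le C\theta^{2\alpha}e_{y^i}(B)+C_\theta\,r\,.
\]
Fix $\theta$ with $C\theta^{2\alpha}\le\frac12$ and iterate. It follows that $e_y(B)\le Cr^\gamma$ for some $\gamma\in(0,1)$. Writing $V=1+|y|^2+|\nabla y|^2$, and using Lemma \ref{A1} again, we have
\begin{equation}\label{V}
r^2\fint_B\big(\lambda+e^{\varphi_B}\big)V\le Cr^\gamma e^{\varphi_B}\,.
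\end{equation}

\smallskip\noindent{\sl Step 2: inequalities on level sets.}
Let $k\ge0$, and let $G$ be either $\{u>k\}$ or $\{u<k\}$. Lemma \ref{test}(b) with $\zeta=\eta^2(\lambda-k^2)\mathbf 1_G$ gives
\[
\int_G\eta^2\big(\lambda(s\cdot L_s-L)+k^2L\big)=2\int_G\eta\,(\lambda-k^2)\,s\cdot\nabla\eta\,.
\]
By convexity in $s$, we have $s\cdot L_s-L\ge\frac a2|s|^2-L(x,y,\nabla y,0)\ge\frac a2|s|^2-CV$. In addition,
\[
L\ge a|s|^2-b\,,\qquad |\lambda-k^2|\le|u-k|\sqrt{2(\lambda+k^2)}\,,\qquad |\nabla u|^2\le C\lambda(|s|^2+V)\,.
\]
Young's inequality now yields
\begin{equation}\label{level}
\int\eta^2|\nabla(u-k)_\pm|^2\le C\int|\nabla\eta|^2(u-k)_\pm^2+C\int\eta^2(\lambda+k^2)V\,.
\end{equation}
For $k<0$, this follows from the case $k=0$.

\smallskip\noindent{\sl Step 3: decay for $\varphi$.}
We claim that there are $\theta$ and $K$ such that $e_\varphi(\theta B)\le\frac12e_\varphi(B)+Kr^\gamma$ on small balls. Fix $\theta\le\frac14$, to be chosen below. Suppose that the claim fails with $K=j$ on a ball $B_j=B_{r_j}(x_j)$. Then $e_j:=e_\varphi(B_j)$ satisfies $r_j^\gamma/e_j\to0$.

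Normalize $\varphi_{B_j}=0$, and define on the unit ball
\[
w_j(x)=\big(u(x_j+r_jx)-u_{B_j}\big)/\sqrt{e_j}\,.
\]
These functions have mean zero and $\fint|\nabla w_j|^2=\frac14$. A subsequence converges to some $w$, weakly in $H^1$ and strongly in $L^2$.

For $t\in\R$, apply \eqref{level} with $k=u_{B_j}+t\sqrt{e_j}$, which is bounded in $j$. By \eqref{V},
\[
\limsup_j\int\eta^2|\nabla(w_j-t)_\pm|^2\le C\int|\nabla\eta|^2(w-t)_\pm^2\,.
\]
By lower semicontinuity, $w$ satisfies the hypothesis of (R3), so $\operatorname{osc}_{B_{2\theta}}w\le C\theta^\alpha$. Use the last display again, with $t=w(0)$, both signs, and a cut-off function between $B_\theta$ and $B_{2\theta}$. This gives $\limsup\theta^2\fint_{B_\theta}|\nabla w_j|^2\le C\theta^{2\alpha}$.

By Lemma \ref{A1}, $\varphi\ge-C$ on $B_j$. Hence $\limsup e_\varphi(\theta B_j)/e_j\le C\theta^{2\alpha}$, with $C$ independent of $\theta$. For $\theta$ small this is a contradiction, and the claim is proved.

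By iteration, $e_\varphi(B)\le Cr^\gamma$ for a smaller $\gamma>0$. Since $\lambda\ge c\,e^{\varphi_B}$ on $B$ and $|s|\le C(1+|y|+|\nabla U|)$, \eqref{morrey} follows.
\end{proof}

\subsection{From energy decay to smoothness}

\begin{proof}[Proof of Theorem \ref{main}(5)]
By \eqref{morrey} and Campanato's criterion, $U$ is locally of class $C^{0,\gamma/2}$. Let $\ba_0=\ba(x_0,y(x_0),\cdot)$, and let $W\in U+H^1_0(B)$ solve $\dv\ba_0(\nabla W)=0$. If $L$ is separated, this system consists of $n+1$ uncoupled scalar equations. So (R6) applies to $W$ in both cases.

By (R5), every $\chi\in H^1_0(B)$ satisfies
\[
\int_B|\bb||\chi|\le\Big(\int_B|\bb|\Big)^{1/2}\Big(\int_B|\bb||\chi|^2\Big)^{1/2}\le Cr^{\gamma/2}\Big(\int_B1+|\nabla U|^2\Big)^{1/2}\|\nabla\chi\|_{L^2}\,.
\]
In particular, \eqref{sys} can be tested with $U-W$. Moreover, $|\ba(x,y,\nabla U)-\ba_0(\nabla U)|\le Cr^{\gamma/2}(1+|\nabla U|)$ on $B$. By monotonicity,
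\begin{equation}\label{comp}
\int_B|\nabla U-\nabla W|^2\le Cr^\gamma\int_B\big(1+|\nabla U|^2\big)\,.
\end{equation}
Together with the first estimate in (R6), this gives
\[
\int_{\theta B}\big(1+|\nabla U|^2\big)\le C(\theta^m+r^\gamma)\int_B\big(1+|\nabla U|^2\big)\,.
\]
Iterating, we get $\int_B(1+|\nabla U|^2)\le Cr^{m-\gamma/2}$. Now \eqref{comp} and the second estimate in (R6) give
\[
\int_{\theta B}|\nabla U-(\nabla U)_{\theta B}|^2\le C\theta^{m+2\beta}\int_B|\nabla U-(\nabla U)_B|^2+Cr^{m+\gamma/2}\,.
\]
A further iteration and Campanato's criterion show that $\nabla U$ is locally H\"older continuous.
\end{proof}

\section{Examples}\label{s7}

\subsection{Arbitrary boundary values}\label{bdry}

Admissible sections need not exist. If $L=|\xi|^2+K$, testing $\dv s=L$ with $\eta^2$ gives $K\int\eta^2\le\int|\nabla\eta|^2$ for every $\eta\in C_c^\infty(\Omega)$, which fails for large $K$. However, the boundary values of $y$ are never the obstruction in the following situation.

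\begin{proposition}
Let $\partial\Omega$ be smooth and $\Gamma=\partial\Omega$. Suppose that some Lipschitz pair $(y_*,s_*)$ satisfies $\dv s_*\ge L(x,y_*,\nabla y_*,s_*)$. Then Theorem \ref{main} applies to every Lipschitz $y_0$.
\end{proposition}
\begin{proof}
Let $d$ be the distance to $\partial\Omega$. For small $0<\eps\le\delta$ and $0<t\le1$, put
\[
s=s_*-t\Big(\frac1{d+\eps}-\frac1{\delta+\eps}\Big)_+\nabla d\,,\qquad
y=y_*+\frac{\log_+\big((\delta+\eps)/(d+\eps)\big)}{\log\big((\delta+\eps)/\eps\big)}\,(y_0-y_*)\,.
\]
If $\log((\delta+\eps)/\eps)\ge1/t$, then on $\{d<\delta\}$ we have
\[
L\le C_0\Big(1+\frac{t^2}{(d+\eps)^2}\Big)\,,\qquad \dv s\ge\frac t{(d+\eps)^2}-C_0-\frac{C_0\,t}{d+\eps}\,,
\]
with $C_0\ge1$ independent of $t,\delta,\eps$. Choose $t=1/(2C_0)$, then $\delta$ small, and then $\eps$. We get $\dv s\ge L$ in $\Omega$ and $y=y_0$ on $\partial\Omega$. Hence $\A^*(y,s)\le\int_{\partial\Omega}s\cdot\nu<\infty$.
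\end{proof}

The hypothesis holds if $L(x,y_*,0,0)\le0$ for some constant $y_*$. For any given $L$, it also holds if $\Omega$ lies in a thin enough slab $|x_1|<\rho$: take $y_*=0$ and $s_*=(Kx_1,0,\dots,0)$, with $K$ large and $K\rho\le1$.

\subsection{A quadratic dependence on the action}

Let $n=1$ and $L=\frac12|v|^2+\frac12|s|^2$, with smooth data and $\Gamma=\partial\Omega$. The dissipation form $-s^\mu\dd x^\mu$ is not closed, and the field equations read
\[
\dv s=\tfrac12|\nabla y|^2+\tfrac12|s|^2\,,\qquad \Delta y=s\cdot\nabla y\,.
\]
Let $h_\pm$ be the harmonic functions with boundary values $e^{\pm y_0/2}$. Since $\Delta\log h_\pm=-|\nabla\log h_\pm|^2$, the formulas
\[
y=\log(h_+/h_-)\,,\qquad \varphi=\log(h_+h_-)\,,\qquad s=-\nabla\varphi
\]
define an extremal with $\varphi|_{\partial\Omega}=0$. By Theorem \ref{main}(3), it is the unique minimizer.

\subsection{A singular scalar field}

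This last example proves Theorem \ref{sing}. For $x\in\R^4\setminus\{0\}$, put $\omega=x/|x|$. Functions on the sphere are extended by homogeneity of degree zero. With $J=\diag(1,1,-1,-1)$, let
\[
q=\omega\cdot J\omega\,,\qquad y=|x|\,q\,,\qquad v=\nabla y=2J\omega-q\omega\,,\qquad \tau=3J\omega+q\omega\,,\qquad f=-\tfrac94q^2 .
\]
Since $\dv(J\omega)=-q/|x|$ and $\dv(q\omega)=3q/|x|$, we have $\dv\tau=0$. A prime denotes evaluation at $\omega'$.

\begin{lemma}\label{sep}
For unit vectors $\omega,\omega'$,
\[
\mathcal D(\omega,\omega'):=f'-f-\tau\cdot(v'-v)\ \ge\ \tfrac18\max\{q^2,q'^2\}\,|\omega-\omega'|^2 .
\]
\end{lemma}
\begin{proof}
Expanding the definition,
\[
\mathcal D=6(1-\omega\cdot\omega')+\tfrac14q^2-\tfrac94q'^2+(3q'-2q)\,\omega\cdot J\omega'+qq'\,\omega\cdot\omega' .
\]
Write $\omega=\cos t\,e_1-\sin t\,e_2$ and $\omega'=\cos t\,e_1+\sin t\,e_2$, with $e_1,e_2$ orthonormal. Put $J_{kl}=e_k\cdot Je_l$ and
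\[
\mu=J_{11}\cos^2t+J_{22}\sin^2t\,,\qquad \kappa=2J_{12}\cos t\sin t\,,\qquad \varrho=(1-J_{12}^2)^{1/2}.
\]
Then $q=\mu-\kappa$, $q'=\mu+\kappa$, $\omega\cdot\omega'=1-2\sin^2t$ and $\omega\cdot J\omega'=\mu-2J_{22}\sin^2t$. Substituting, and using $|\omega-\omega'|^2=4\sin^2t$, we find
\[
\mathcal D=|\omega-\omega'|^2\Big(3(1-J_{12}^2\cos^2t)-\tfrac12J_{22}(\mu+5\kappa)-\tfrac12(\mu^2-\kappa^2)\Big).
\]
As $J$ is orthogonal, $|J_{11}|$, $|J_{22}|$ and $|\mu|$ are at most $\varrho$. Also $1-J_{12}^2\cos^2t\ge\varrho^2+\kappa^2/4$. So the bracket is at least
\[
2\varrho^2-\tfrac52\varrho|\kappa|+\tfrac54\kappa^2\ge\tfrac18(\varrho+|\kappa|)^2 .
\]
Finally, $|q|,|q'|\le\varrho+|\kappa|$.
\end{proof}

This inequality degenerates on the cone $q=0$. We compensate with a stretched copy of the same data, which we place in the action variables by a Legendre transformation.

\begin{proof}[Proof of Theorem \ref{sing}]
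{\sl Step 1: a convex function of $(v,s)$.}
Let $\Lambda=\diag(1,1,2,2)$, and define
\[
\varphi(x)=-y(\Lambda x)\,,\qquad w(x)=\Lambda v(\Lambda x)=-\nabla\varphi\,,\qquad s_0(x)=\Lambda^{-1}\tau(\Lambda x)\,.
\]
Then $\dv s_0=0$, and $x\cdot w=-\varphi$ by Euler's identity. On $S^3$, put
\[
\xi_0=(v,s_0)\,,\qquad \pi=(\tau,w)\,,\qquad F_0(\omega)=f(\omega)+s_0\cdot w-f(\Lambda\omega)\,.
\]
The functions $q(\omega)$ and $q(\Lambda\omega)$ have no common zero. So Lemma \ref{sep} gives
\begin{equation}\label{quad}
F_0'-F_0-\pi\cdot(\xi_0'-\xi_0)=\mathcal D(\omega,\omega')+\mathcal D(\Lambda\omega',\Lambda\omega)\ge c|\omega-\omega'|^2 .
\end{equation}
Adding the same inequality with $\omega$ and $\omega'$ exchanged, we get $|\xi_0'-\xi_0|\ge c|\omega-\omega'|$. Thus $\xi_0$ embeds $S^3$ as a compact submanifold $\Sigma\subset\R^8$, and the left-hand side of \eqref{quad} is at least $c|\xi'_0-\xi_0|^2$.

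By \cite[Lemma 2.1]{MS}, a smooth function and a smooth vector field on a compact submanifold which satisfy such a quadratic separation are the restrictions of a smooth uniformly convex function and of its gradient. So there is a smooth uniformly convex $F$ on $\R^8$ with
\[
F\circ\xi_0=F_0\,,\qquad \nabla F\circ\xi_0=\pi\,.
\]
Modifying $F$ far from $\Sigma$, we may assume that its second derivatives are bounded.

\smallskip\noindent{\sl Step 2: the Lagrangian.}
On a tubular neighbourhood of $\Sigma$, choose a smooth map $\xi\mapsto\omega(\xi)\in S^3$ with $\omega(\xi_0(\omega))=\omega$. Let $\chi$ have compact support in that neighbourhood and equal $1$ near $\Sigma$. With $\omega$, $w$, $\tau$ and $\pi$ evaluated at $\omega(\xi)$, define
\begin{align*}
Y(x,\xi)&=(x\cdot\omega)\big(\xi-\xi_0(\omega)\big)-\dd\xi_0(\omega)\,x\,,\\
\beta(x,\xi)&=(\omega\cdot w)\Big(\frac{e^{x\cdot w}-1}{x\cdot w}\,(\tau,0)+\frac\pi4\Big)\,.
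\end{align*}
Both maps are smooth. By homogeneity, $\dd\xi_0(\omega)\,\omega=0$ and $\dd^2\xi_0(\omega)[\omega,\cdot\,]=-\dd\xi_0(\omega)$. Hence, at the points $(x,\xi)=(r\omega,\xi_0(\omega))$,
\begin{equation}\label{Y}
Y=0\,,\qquad \partial_\xi Y=r\big({\rm Id}-\dd\xi_0\,\dd\omega\big)+r\,\dd\xi_0\,\dd\omega=r\,{\rm Id}\,.
\end{equation}
For $|x|$ small, $\Psi_x(\xi)=\xi+\big(0,\frac14\chi(\xi)F(\xi)\,x\big)$ is a diffeomorphism of $\R^8$. We define $L$ by
\[
L\big(x,\Psi_x(\xi)\big)=F(\xi)+\chi(\xi)\,\beta(x,\xi)\cdot Y(x,\xi)\,.
\]
This function is smooth. It equals $F$ when $x=0$, and also when $\xi$ lies outside a fixed compact set. So $L$ is elliptic over a small ball $\Omega$ centred at the origin.

\smallskip\noindent{\sl Step 3: the minimizer.}
Put $s=s_0+\frac14F_0\,x$, so that $(\nabla y,s)=\Psi_x(\xi_0(\omega))$. By \eqref{Y}, along this section $L=F_0=\dv s$. Differentiating the definition of $L$ in $\xi$ and using \eqref{Y} again, we get
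\[
(\dd\Psi_x)^{\mathsf T}L_\xi=\pi+r\beta=(e^{x\cdot w}\tau,w)+\tfrac14(x\cdot w)\,\pi=(\dd\Psi_x)^{\mathsf T}(e^{x\cdot w}\tau,w)\,.
\]
Therefore $L_s=w=-\nabla\varphi$ and $L_v=e^{-\varphi}\tau$. Since $\dv\tau=0$ and $L_y=0$, equations \eqref{HEL} hold away from the origin. All the fields involved are bounded, so the equations hold in $\Omega$ in the sense of distributions. Thus $(y,s)$ is an extremal with potential $\varphi$.

Finally, apply Remark \ref{conf} with a smooth $\lambda_0>0$ equal to $e^\varphi$ near $\partial\Omega$. The new Lagrangian is elliptic and independent of $y$, hence convex in $z$. The new potential belongs to $H^1_0$, and the field $y$ is unchanged. By Theorem \ref{main}(3), we have obtained the unique minimizer for the boundary values of $y$.
\end{proof}

\begin{remark}
Steps 2 and 3 also apply to the singular one-homogeneous minimizer $y\colon\R^3\to\R^2$ of \cite{MS}, with its integrand $F_1(v)$. Take $F=F_1(v)+\frac12|s|^2$ and $s_0=w=0$, omit the term $\beta\cdot Y$, and replace $\frac14$ by $\frac13$. This gives a singular Herglotz minimizer with $m=3$ and $n=2$. So the condition $m=2$ in Theorem \ref{main}(5) is optimal.
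\end{remark}

\section{Conclusions and outlook}

We have shown that, for elliptic Lagrangians, the Herglotz principle for fields is a true minimum principle whose minimizers solve the multicontact field equations. Closedness of the dissipation form is not needed as a hypothesis on the Lagrangian; along a minimizer, it is a conclusion. The classical regularity theorems persist, with one exception: coupling the velocities to the action can make a scalar minimizer singular.

Our results concern interior regularity and uniformly convex Lagrangians. They do not cover Lorentzian theories, where one does not expect minima. The following questions remain open:
\begin{itemize}
\item To decide whether scalar minimizers can be singular when $m=3$.
\item To estimate the Hausdorff dimension of the singular set, and to study regularity up to the boundary.
\item To replace convexity in the velocities by quasiconvexity, with a view to nonlinear elasticity.
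\item To develop a Hamilton--Jacobi theory for the minimal action, regarded as a function of $y_0$ and of the boundary weight $\lambda_0$.
\end{itemize}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}
\small

\bibitem{BS} C. Bell, D. Sloan. Dynamical similarity in multisymplectic field theory. arXiv:2509.16099.

\bibitem{CCJWY} P. Cannarsa, W. Cheng, L. Jin, K. Wang, J. Yan. Herglotz' variational principle and Lax--Oleinik evolution. {\it J. Math. Pures Appl.} 141 (2020), 99--136.

\bibitem{DG} E. De Giorgi. Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari. {\it Mem. Accad. Sci. Torino} 3 (1957), 25--43.

\bibitem{LGMRR} M. de Le\'on, J. Gaset, M.C. Mu\~noz-Lecanda, X. Rivas, N. Rom\'an-Roy. Multicontact formulation for non-conservative field theories. {\it J. Phys. A} 56 (2023), 025201. arXiv:2209.08918.

\bibitem{Pract} M. de Le\'on, J. Gaset, M.C. Mu\~noz-Lecanda, X. Rivas, N. Rom\'an-Roy. Practical introduction to action-dependent field theories. arXiv:2409.08340.

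\bibitem{LIR} M. de Le\'on, R. Izquierdo-L\'opez, X. Rivas. Brackets in multicontact geometry and multisymplectization. arXiv:2505.13224.

\bibitem{Ext} M. de Le\'on, R. Izquierdo-L\'opez, X. Rivas, N. Rom\'an-Roy, A. Villanova. Extended Hamiltonian formalism for multicontact field theories. arXiv:2611.22783.

\bibitem{ET} I. Ekeland, R. Temam. {\it Convex Analysis and Variational Problems}. North-Holland, 1976.

\bibitem{EG} L.C. Evans, R.F. Gariepy. {\it Measure Theory and Fine Properties of Functions}. CRC Press, 1992.

\bibitem{FKS} E.B. Fabes, C.E. Kenig, R.P. Serapioni. The local regularity of solutions of degenerate elliptic equations. {\it Comm. Partial Differential Equations} 7 (1982), 77--116.

\bibitem{GLMR} J. Gaset, M. Lainz, A. Mas, X. Rivas. The Herglotz variational principle for dissipative field theories. arXiv:2211.17058.

\bibitem{GGB} B. Georgieva, R. Guenther, T. Bodurov. Generalized variational principle of Herglotz for several independent variables. First Noether-type theorem. {\it J. Math. Phys.} 44 (2003), 3911--3927.

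\bibitem{Gia} M. Giaquinta. {\it Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}. Princeton Univ. Press, 1983.

\bibitem{GT} D. Gilbarg, N.S. Trudinger. {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed. Springer, 1983.

\bibitem{Giu} E. Giusti. {\it Direct Methods in the Calculus of Variations}. World Scientific, 2003.

\bibitem{GM} E. Giusti, M. Miranda. Sulla regolarit\`a delle soluzioni deboli di una classe di sistemi ellittici quasi-lineari. {\it Arch. Rational Mech. Anal.} 31 (1968), 173--184.

\bibitem{He} G. Herglotz. {\it Ber\"uhrungstransformationen}. Lectures at the University of G\"ottingen, 1930.

\bibitem{IN} T. Iwaniec, C.A. Nolder. Hardy--Littlewood inequality for quasiregular mappings in certain domains in $\R^n$. {\it Ann. Acad. Sci. Fenn. Ser. A I Math.} 10 (1985), 267--282.

\bibitem{LL} J.-M. Lasry, P.-L. Lions. Mean field games. {\it Jpn. J. Math.} 2 (2007), 229--260.

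\bibitem{LPAF} M.J. Lazo, J. Paiva, J.T.S. Amaral, G.S.F. Frederico. An action principle for action-dependent Lagrangians: toward an action principle to non-conservative systems. {\it J. Math. Phys.} 59 (2018), 032902.

\bibitem{MV} V.G. Maz'ya, I.E. Verbitsky. The Schr\"odinger operator on the energy space: boundedness and compactness criteria. {\it Acta Math.} 188 (2002), 263--302.

\bibitem{Moo} C. Mooney. Minimizers of convex functionals with small degeneracy set. {\it Calc. Var. Partial Differential Equations} 59 (2020). arXiv:1903.03103.

\bibitem{MS} C. Mooney, O. Savin. Some singular minimizers in low dimensions in the calculus of variations. {\it Arch. Ration. Mech. Anal.} 221 (2016), 1--22. arXiv:1503.00671.

\bibitem{Mor} C.B. Morrey. {\it Multiple Integrals in the Calculus of Variations}. Springer, 1966.

\bibitem{Na} J. Nash. Continuity of solutions of parabolic and elliptic equations. {\it Amer. J. Math.} 80 (1958), 931--954.

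\bibitem{WWY} K. Wang, L. Wang, J. Yan. Implicit variational principle for contact Hamiltonian systems. {\it Nonlinearity} 30 (2017), 492--515.

\end{thebibliography}

\end{document}
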